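\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\dv}{div}

\title{Classification of blow-up for equivariant solutions of the focusing energy-critical wave equation in $\R^4$ and $\R^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the blow-up of solutions to the focusing, energy-critical wave equation
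\[
\partial_{tt}u-\Delta u-|u|^{p-1}u=0,\qquad x\in\R^d,\quad p=(d+2)/(d-2),
\]
in dimension $d\in\{4,5\}$, within the symmetry classes of Ding--Clapp type: $u$ is invariant up to a nontrivial sign under a compact group whose nonzero orbits are infinite. No assumption is made on the size of the data or of the solution. We prove that $u$ either stays bounded in the energy space on its whole interval of existence, or blows up in finite time with the profile of the ODE $u''=|u|^{p-1}u$ at every singular point other than the origin. Near the origin, the energy norm always stays bounded up to the blow-up time. Hence Type I blow-up is the same thing as ODE blow-up in these classes, and it is the only obstruction to soliton resolution along a sequence of times. The difficulty is that no scale-invariant Lyapunov functional is known inside the light cone at this exponent. We use instead two multipliers which extend outside of the cone.
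\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns real-valued solutions of
\begin{equation}\label{NLW}
\partial_{tt}u-\Delta u=F(u):=|u|^{p-1}u,\qquad t\ge0,\ x\in\R^d,\ p=\frac{d+2}{d-2}\qquad\text{(NLW)}.
\end{equation}
With $\beta=(d-2)/2$, the rescaling $u\mapsto\lambda^\beta u(\lambda t,\lambda x)$ preserves both the equation and the norm of $\dot H^1\times L^2$. Data in this space generate a unique solution on a maximal interval $[0,T)$ (\cite{KM}). The simplest singular solution comes from the ODE:
\begin{equation}\label{ODE}
u(t,x)=\pm\kappa(T-t)^{-\beta},\qquad \kappa^{p-1}=\beta(\beta+1).
\end{equation}
One says that a solution is of Type II if its $\dot H^1\times L^2$ norm is bounded on $[0,T)$, and of Type I otherwise.

Much is known about Type II solutions. Blow-up by concentration of the ground state was constructed by Krieger--Schlag--Tataru \cite{KST} for $d=3$, by Hillairet--Rapha\"el \cite{HR} for $d=4$ and by Jendrej \cite{Je} for $d=5$. Samuelian \cite{Sa} obtained a continuum of rates for $d\in\{4,5\}$, and nonradial examples with sign-changing profiles appear in \cite{CHS}. Conversely, every Type II solution decomposes into solitons and a regular part. This holds for all times in the radial case (\cite{DKM13,DKM23,JL}), and along a sequence of times in general when $d\le5$ (\cite{DJKM}).

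Type I is, by contrast, defined only by the failure of a bound. Numerical experiments point to the profile \eqref{ODE} (\cite{BCT}), and this profile is stable (\cite{Do,DR,Os,KL}). However, these results concern solutions which are already close to it. For arbitrary solutions, the available theory rests on the Lyapunov functional of Antonini--Merle \cite{AM} and Merle--Zaag \cite{MZ05}, which requires $p\le1+4/(d-1)$. It gives the blow-up rate in that range, and the profile when $d=1$ (\cite{MZ07}) or for radial solutions away from the origin (\cite{MZ11}). For larger energy-subcritical powers, the upper bounds of \cite{KSV,HZ13,HZ24} do not reach the ODE rate; see also \cite{Ka}. At the energy-critical power, even the radial classification \cite{DKM13} in $\R^3$ leaves the Type I alternative undescribed.

The goal of this paper is to describe this alternative, for all data, in the symmetry classes which are used to produce sign-changing solitons (\cite{Di,Cl}).

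\begin{definition}
A pair $(G,\chi)$ is admissible if $G$ is a closed subgroup of $O(d)$ under which every $x\ne0$ has an infinite orbit, $\chi:G\to\{\pm1\}$ is a continuous surjective homomorphism, and some point has its stabilizer inside $\ker\chi$. A function $f$ is equivariant if $f(gx)=\chi(g)f(x)$ for all $g\in G$.
\end{definition}

The last condition only says that nonzero equivariant functions exist. Equivariance is preserved by the flow. On $\R^4=\mathbb C^2$, one example is
\[
u(e^{is}z_1,e^{is}z_2)=u(z_1,z_2),\qquad u(z_2,z_1)=-u(z_1,z_2).
\]
These functions depend on three space variables, and they include the doubly radial functions which are odd under the swap. On $\R^5$, seen as the space of traceless symmetric $3\times3$ matrices, another example is $u(OXO^{-1})=u(X)=-u(-X)$ for $O\in SO(3)$.

\begin{notation}
We write $\partial=(\partial_t,\nabla)$, $\|u(t)\|=\|\partial u(t)\|_{L^2(\R^d)}$ and
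\[
\|u(t)\|_{x_0,\lambda}^2=\int_{B(x_0,\lambda)}\big(|\partial u|^2+\lambda^{-2}u^2\big)dx .
\]
If $T<\infty$, a point $x_0$ is regular if $(u,u_t)$ converges in $H^1\times L^2$ of some ball around $x_0$ as $t\to T$. Otherwise it is singular.
\end{notation}

Our main result reads as follows.

\begin{theorem}\label{main}
Let $d\in\{4,5\}$ and let $(G,\chi)$ be admissible. Let $u$ be the solution of \eqref{NLW} with arbitrary equivariant data in $\dot H^1\times L^2$, and let $T\in(0,\infty]$ be its maximal time. Exactly one of the following holds.
\begin{enumerate}
\item $\sup_{0\le t<T}\|u(t)\|<\infty$. If $T<\infty$, the origin is then the only singular point.
\item $T<\infty$ and the set of singular points $x_0\neq0$ is nonempty and compact. At each such point there is $\ell\in\{\kappa,-\kappa\}$ such that, as $t\to T$,
\begin{equation}\label{profile}
\Big((T-t)^{\beta}u,\ (T-t)^{\beta+1}u_t\Big)\big(t,x_0+(T-t)y\big)\longrightarrow(\ell,\beta\ell)\quad\text{in }H^1_{\rm loc}\times L^2_{\rm loc}(\R^d_y).
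\end{equation}
Moreover, $\|u(t)\|\ge c(T-t)^{-1/2}$ for $t$ close to $T$.
\end{enumerate}
In both cases, if $T<\infty$, there is $R>0$ with $\sup_{t<T}\|u(t)\|_{0,R}<\infty$.
\end{theorem}

In particular, there is no blow-up with a slowly growing or oscillating energy norm, and global solutions are bounded. Boundedness is the only hypothesis of the main theorem of \cite{DJKM}, so we obtain:

\begin{corollary}
An equivariant solution either blows up with the ODE profile \eqref{profile}, or decomposes, along a sequence $t_n\to T$, into finitely many decoupled travelling waves, a regular part (a free wave if $T=\infty$) and an error tending to zero in $\dot H^1\times L^2$.
\end{corollary}

To our knowledge, this is the first classification of Type I blow-up for \eqref{NLW} which applies to all data in a class preserved by the flow. Let us also say what is not proved. The theorem does not cover general or radial solutions: the sign character is essential at the origin. We do not decide whether finite-time Type II blow-up occurs in these classes. The second alternative does occur: take data supported in a small tube around an orbit and equal, in a smaller tube, to those of \eqref{ODE} with a short lifespan.

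The proof has two independent steps. In Section~\ref{s:origin}, we show that the energy at the self-similar scale, outside the backward light cone of any point $(T',0)$, is summable over all scales. This is a weighted form of Levine's virial argument \cite{Le}. It closes because equivariant functions have no spherical harmonics of low degree.

In Sections~\ref{s:slice} to~\ref{s:profile}, we work near a point $x_0\ne0$. The symmetry removes one variable there, and $p$ is exactly the conformal power in dimension $d-1$. The multiplier of Merle--Zaag \cite{MZ05}, which is the dilation field cut off at the cone (\cite{KSV}), controls only the derivative along that field. It therefore cannot separate \eqref{ODE} from other self-similar profiles. We add to a multiplier of this kind a hypergeometric one, supported in the whole half-space $t<T$. The sum controls the full gradient, and leads to a theory in the spirit of Giga--Kohn \cite{GK}. Section~\ref{s:end} combines the two steps.

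Both steps use the solution outside of the light cone. Appendix~\ref{s:app} shows that inside the cone, each of our classes contains a nonzero self-similar solution, which cannot be of ODE type.

\section{Preliminaries}\label{s:prelim}

This section collects the facts from the Cauchy theory that we need, and the one consequence of the sign character that we use.

By \cite[Section 2]{KM}, small data in $\dot H^1\times L^2$ give global solutions whose norm stays comparable to that of the data. Solutions obey finite speed of propagation and depend continuously on the data on compact subintervals of $[0,T)$. One additional derivative of regularity persists. Cutting off the data yields the following.

\begin{lemma}[Small data]\label{small}
There are $\delta_0,C>0$ with the following property. If $\delta=\|u(t_1)\|_{x_0,4\lambda}\le\delta_0$, then $\|u(t)\|_{x_0,\lambda}\le C\delta$ for $t_1\le t\le t_1+2\lambda$, $t<T$. If also $T\le t_1+2\lambda$, then $x_0$ is regular.

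Moreover, there is $R_0$, depending on the data, such that $u$ agrees with a small global solution on $\{|x|>R_0+t\}$.
\end{lemma}

It follows that if $T<\infty$, the singular set is compact and nonempty. Indeed, without singular points $(u,u_t)$ would converge in $\dot H^1\times L^2$, and the solution would extend past $T$.

\begin{lemma}[Angular gap]\label{gap}
Every equivariant $f\in H^1(S^{d-1})$ satisfies $\int|\nabla_\omega f|^2\ge8\beta^2\int f^2$.
\end{lemma}

\begin{proof}
Each spherical harmonic component of $f$ is equivariant. The component of degree $0$ vanishes since $\chi$ is nontrivial. If $x\mapsto v\cdot x$ is equivariant, the orbit of $v$ lies in $\{\pm v\}$, so $v=0$. For $d=4$, the next eigenvalue is $8=8\beta^2$.

Let $d=5$, and suppose that $x\mapsto x\cdot Sx$ is equivariant with $S\neq0$ symmetric. The identity component of $G$ preserves each eigenspace of $S$. It would act trivially on a line, so every eigenspace has dimension at least $2$. An element with $\chi(g)=-1$ exchanges the eigenspaces of opposite eigenvalues. Hence $S$ has rank $4$ and a one-dimensional kernel, a contradiction. The eigenvalue in degree $3$ is $18=8\beta^2$.
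\end{proof}

\section{Origin Step: Summability outside the cone}\label{s:origin}

We now prove the estimate which rules out Type I behaviour at the origin. It holds for every choice of the vertex time, and this uniformity will be needed in Section~\ref{s:end}. Set $\mathcal I=\|u(0)\|^2+\|u(0)\|^{p+1}$.

\begin{proposition}\label{origin}
Let $0<T'\le T$ be finite, $\tau=T'-t$ and $K>3$. Then
\begin{equation}\label{e:origin}
\int_0^{T'}\int_{3\tau\le|x|\le K\tau}\Big(|\partial u|^2+\frac{u^2}{|x|^2}\Big)\frac{dx\,dt}{\tau}\le C_K\,\mathcal I .
\end{equation}
\end{proposition}

For $|x|>\tau$, we write $\tau=|x|\cos\theta$, $\sigma=\log|x|$, $\omega=x/|x|$ and $u=|x|^{-\beta}\phi(\theta,\sigma,\omega)$. The cone is $\theta=0$ and the plane $t=T'$ is $\theta=\pi/2$. Equation \eqref{NLW} becomes
\begin{equation}\label{e:phi}
\phi_{\theta\theta}-2\cot\theta\,\phi_{\theta\sigma}-\phi_{\sigma\sigma}-\Delta_\omega\phi+\beta^2\phi=F(\phi),
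\end{equation}
and, with $u_r$ the radial derivative,
\begin{equation}\label{e:dict}
\sin\theta\,u_t=|x|^{-d/2}\phi_\theta,\quad u_r-\cos\theta\,u_t=|x|^{-d/2}(\phi_\sigma-\beta\phi),\quad dx\,dt=|x|^{d+1}\sin\theta\,d\theta\,d\sigma\,d\omega .
\end{equation}
Our main weight is
\[
\alpha(\theta)=\sin^d\big(\mu(\theta-\tfrac12)\big)\ \text{ on }[\tfrac12,\tfrac\pi2],\qquad \mu=\frac{2\pi}{\pi-1},
\]
extended by zero for $\theta<1/2$. It vanishes at both ends of the interval. Note that $\mu^2-1<7.61$, and that $L=\alpha'/\alpha$ satisfies $L'=-L^2/d-d\mu^2$. A second weight is needed to correct the principal part near $\theta=1/2$.

\begin{lemma}\label{Ylemma}
There are $\theta_1\in(1,6/5)$ and a Lipschitz function $Y\ge0$, supported in $[1/2,\theta_1]$, such that $\gamma=Y'/\alpha$ and $Y/\alpha$ are bounded on $(1/2,\pi/2)$, and such that on this interval
\[
\Theta:=2\beta\cot\theta+\gamma\tan\theta+\frac{Y}{\alpha\cos^2\theta}\qquad\text{satisfies}\qquad\Theta^2<4(d-1)(1+\gamma).
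\]
\end{lemma}

\begin{proof}
Let $Y(1/2)=0$. Take $\gamma=3$ on $(1/2,3/4)$, $\gamma=0$ on $(3/4,1)$, and $\gamma=-1/2$ from $\theta=1$ until the first zero $\theta_1$ of $Y$. Afterwards, take $Y=0$.

Since $L$ decreases, on $(1/2,3/4]$ we have $Y/\alpha\le3/L\le3/L(3/4)<0.922/d$. Thus $Y/(\alpha\cos^2\theta)<0.44$ there, and $\max Y=Y(3/4)<0.047$ for $d=4$ and $\max Y<0.025$ for $d=5$. On $[1,6/5]$ we have $\alpha>0.54$, so $\theta_1<6/5$. The function $1/(\alpha\cos^2\theta)$ is log-convex. Evaluating it at $3/4$ and $6/5$ gives $Y/(\alpha\cos^2\theta)<0.6$ on $[3/4,6/5]$.

On $(1/2,3/4)$ we bound the convex function $2\beta\cot\theta+3\tan\theta$ by its values at the endpoints. On the other intervals we use monotonicity. The result is the following table.
\[
\begin{array}{c|cc|cc}
&\multicolumn{2}{c|}{d=4}&\multicolumn{2}{c}{d=5}\\
\theta&|\Theta|\le&2\sqrt{3(1+\gamma)}\ge&|\Theta|\le&4\sqrt{1+\gamma}\ge\\ \hline
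(1/2,3/4)&5.8&6.9&7.6&8\\
(3/4,1)&2.8&3.4&3.9&4\\
(1,\theta_1)&1.8&2.4&1.8&2.8\\
(\theta_1,\pi/2)&1.3&3.4&2&4
\end{array}
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{origin}]
By Fatou's lemma and continuous dependence, we may assume that $T'<T$ and that $u$ has one additional derivative. Let $\mathcal D_\varepsilon=\{0<t<T'-\varepsilon,\ \theta>1/2\}$. We write $f\approx0$ if
\[
\limsup_{\varepsilon\to0}\Big|\int_{\mathcal D_\varepsilon}f\,d\theta\,d\sigma\,d\omega\Big|\le C\mathcal I .
\]
Suppose that $f=\partial_\theta J^\theta+\partial_\sigma J^\sigma+\dv_\omega J^\omega$, where $J^\theta$ vanishes at $\theta=1/2$ and
\[
|J|\le h(\theta)\big(\phi_\theta^2+\phi_\sigma^2+|\nabla_\omega\phi|^2+\phi^2+|\phi|^{p+1}\big)
\]
with $h$ bounded and $h(\theta)\to0$ as $\theta\to\pi/2$. Then $f\approx0$. Indeed, by \eqref{e:dict}, the flux through a time slice is at most
\[
C\int_{\theta>1/2}h(\theta)\big(|\partial u|^2+|x|^{-2}u^2+|u|^{p+1}\big)dx .
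\]
At $t=0$, this is $O(\mathcal I)$ by the Hardy and Sobolev inequalities. At $t=T'-\varepsilon$, it tends to $0$ by dominated convergence, because $u$ is continuous in the energy space at time $T'$. The flux at spatial infinity vanishes since the energy norm is finite. All the currents discarded below are of this form.

\medskip\noindent\textbf{Energy.} Let $a=\int_\theta^{\pi/2}\alpha$ for $|x|>\tau$, extended by a constant inside the cone. Let $e=\frac12|\partial u|^2-\frac1{p+1}|u|^{p+1}$. We have
\[
\frac d{dt}\int ae\,dx=-\int(-a_te+u_t\nabla a\cdot\nabla u)\,dx,\qquad -a_te+u_t\nabla a\cdot\nabla u=\frac{\alpha\,(e-\cos\theta\,u_tu_r)}{|x|\sin\theta}.
\]
As above, $\int ae\,dx\to0$ when $t\to T'$. Using \eqref{e:dict} and $\alpha\phi\phi_\sigma\approx0$, we get
\begin{equation}\label{i1}
\alpha\Big[\tfrac12\big(\phi_\theta^2+\phi_\sigma^2+|\nabla_\omega\phi|^2+\beta^2\phi^2\big)-\tfrac1{p+1}|\phi|^{p+1}\Big]\approx0 .
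\end{equation}

\noindent\textbf{Virial and dilation.} Multiplying \eqref{e:phi} by $-\alpha\phi$, and then by $Y\tan\theta\,\phi_\sigma$, gives
\begin{gather}
\alpha\Big[\phi_\theta^2-2\cot\theta\,\phi_\theta\phi_\sigma-\phi_\sigma^2-|\nabla_\omega\phi|^2-\beta^2\phi^2+|\phi|^{p+1}\Big]+\alpha'\phi\phi_\theta\approx0,\label{i2}\\
Y'\phi_\sigma^2-(Y\tan\theta)'\phi_\theta\phi_\sigma\approx0 .\label{i3}
\end{gather}
Finally, expanding $\partial_\theta(\alpha'\phi^2)$ gives
\begin{equation}\label{i4}
\alpha\Big[\Big(\frac{d-1}dL^2-d\mu^2\Big)\phi^2+2L\phi\phi_\theta\Big]\approx0 .
\end{equation}

\noindent\textbf{Conclusion.} Add the four relations \eqref{i1}--\eqref{i4} with respective coefficients $d$, $\beta$, $1$ and $\beta^2/d$. The nonlinear terms cancel because $d/(p+1)=\beta$. Put $\psi=\phi_\theta+\beta L\phi/d$. Since $d/2+\beta=d-1$ and $d/2-\beta=1$, the terms in $\phi_\theta^2$, $L\phi\phi_\theta$ and $L^2\phi^2$ form the square $(d-1)\psi^2$. In the mixed term we may replace $\phi_\theta$ by $\psi$, because $\alpha\Theta L\phi\phi_\sigma\approx0$. We obtain
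\[
\alpha\Big[(d-1)\psi^2-\Theta\psi\phi_\sigma+(1+\gamma)\phi_\sigma^2\Big]+\alpha\Big[|\nabla_\omega\phi|^2-\beta^2(\mu^2-1)\phi^2\Big]\approx0 .
\]
The first bracket is nonnegative by Lemma~\ref{Ylemma}. By Lemma~\ref{gap} and $\mu^2-1<8$, the integral of the second bracket over the sphere controls that of $|\nabla_\omega\phi|^2+\phi^2$. The region $3\tau\le|x|\le K\tau$ corresponds to a compact interval of $\theta$ inside $(6/5,\pi/2)$. On that interval $\alpha$ is bounded below, $L$ is bounded and the first bracket is uniformly positive definite. Thus \eqref{e:dict} gives \eqref{e:origin}.
\end{proof}

\section{Orbit Step: Reduction to a slice and a first bound}\label{s:slice}

We turn to the points $x_0\neq0$, and by scaling we assume $1\le|x_0|\le2$. In this section we eliminate one variable and bound the solution on average at every scale. The character $\chi$ plays no role in Sections~\ref{s:slice} to~\ref{s:profile}.

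All nonzero orbits are infinite. By compactness, we can therefore choose $\Xi$ in the Lie algebra of $G$ with $|\Xi|=1$ and $|\Xi x_0|\ge c(G)>0$. Let $H\simeq\R^{d-1}$ be the orthogonal complement of $\Xi x_0$, with projection $\Pi$. For some $0<\rho=\rho(G)<1/16$, the map $(s,y)\mapsto e^{s\Xi}(x_0+y)$ is a coordinate system on $\{|s|<4\rho\}\times\{y\in H:|y|<4\rho\}$, with uniform bounds. In these coordinates $u=v(t,y)$ does not depend on $s$.

Set $J(y)=\Xi(x_0+y)\cdot\Xi x_0/|\Xi x_0|$ and $\Omega(y)=J^{-1}\Pi\Xi y$. The volume element is $J\,ds\,dy$. The invariance of $u$ gives $|\nabla_xu|^2=|\nabla v|^2+(\Omega\cdot\nabla v)^2=:|\nabla v|_\fa^2$. Hence
\begin{equation}\label{e:v}
v_{tt}-\dv(\fa\nabla v)=F(v)+\fb\cdot\nabla v,\qquad\fa=I+\Omega\otimes\Omega,\quad\fb=\fa\nabla\log J .
\end{equation}
The coefficients are smooth with uniform bounds. Since $\Xi$ is antisymmetric, $\Omega\cdot y=0$, that is, $\fa y=y$.

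Until the end of Section~\ref{s:profile}, we assume that $u$ is defined on $[t_1,t_1+\tau_1)$, where $0<\tau_1\le\tau_*$, and that
\begin{equation}\label{setting}
\int_{1/2<|x|<3}\big(|\partial u(t_1)|^2+u(t_1)^2\big)dx\le M_0 .
\end{equation}
Here $\tau_*=\tau_*(G)\le1/16$ is fixed in the next proof. Constants may depend on $G$, on $M_0$ and on a lower bound for $\tau_1$, but not otherwise on $u$ or $x_0$.

\begin{lemma}[Averaged bound]\label{morrey}
If $|y_0|\le2\rho$ and $t_1+\tau_1/4\le t_0-\lambda<t_0+\lambda\le t_1+\tau_1$, then
\begin{equation}\label{e:morrey}
\int_{t_0-\lambda}^{t_0}\int_{|y-y_0|<\lambda}\big(|\partial v|^2+|v|^{p+1}\big)dy\,dt\le C .
\end{equation}
\end{lemma}

\begin{proof}
For $t_1\le t\le t_0+\lambda/2$, let $s=t_0+\lambda/2-t$ and $R=s+\lambda\le2\tau_*$. With a large constant $\Lambda$, put
\[
a=R^{1/2}\Big(\frac{sz}{R}\Big)^8,\qquad z=\Big(1-\frac{|y-y_0|^2}{\Lambda^2R^2}\Big)_+ .
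\]
If $2\Lambda\tau_*\le\rho$, then $a$ is supported in the coordinate patch. Logarithmic differentiation gives $a_s\ge a/(2Rz)$ and $|\nabla a|\le16a/(\Lambda Rz)$. Therefore
\begin{equation}\label{e:a}
a\le2Ra_s,\qquad|\nabla a|\le\frac{32}\Lambda a_s,\qquad|\partial^2a_s|+|\nabla a_s|\le C_\Lambda R^{-5/2}\Big(\frac{sz}R\Big)^5 .
\end{equation}
Multiply \eqref{e:v} by $av_t-\frac25a_sv$ and integrate. There is no boundary term at $s=0$, and those at $t=t_1$ are bounded above by \eqref{setting}. We get
\begin{multline*}
\iint a_s\Big[\tfrac9{10}v_t^2+\tfrac1{10}|\nabla v|_\fa^2+\big(\tfrac25-\tfrac1{p+1}\big)|v|^{p+1}\Big]\\
\le C+C\iint\Big[\big(|\nabla a|+a\big)|\partial v|^2+a_s|v||\nabla v|+\big(|\partial^2a_s|+|\nabla a_s|\big)v^2\Big].
\end{multline*}
All three coefficients on the left are positive. The term in $|\partial v|^2$ on the right is absorbed by choosing first $\Lambda$ large and then $\tau_*$ small. Next,
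\[
a_s|v||\nabla v|\le\varepsilon a_s\big(|\nabla v|^2+|v|^{p+1}\big)+C_\varepsilon a_s,\qquad\iint a_s\le C .
\]
By \eqref{e:a} and Young's inequality with exponents $d/(d-2)$ and $d/2$, the last term is at most $\varepsilon a_s|v|^{p+1}+C_\varepsilon R^{-d-1/2}$ on the support of $a$. This support has volume $O(R^{d-1})$ at each time. Thus
\[
\iint a_s\big(|\partial v|^2+|v|^{p+1}\big)\le C+C\int_0^\infty(s+\lambda)^{-3/2}ds\le C\lambda^{-1/2}.
\]
On the cylinder in \eqref{e:morrey} we have $a_s\ge c\lambda^{-1/2}$, which finishes the proof.
\end{proof}

\section{Orbit Step: The hypergeometric multiplier}\label{s:mult}

Lemma~\ref{morrey} bounds the solution at each scale. We now show that its deviation from a spatially constant self-similar solution is summable over the scales.

Fix a vertex time $t_0\in[t_1+\tau_1/2,t_1+\tau_1]$. Let $\tau=t_0-t$, $r=|y|/\tau$ and $w=\tau^\beta v$. Then
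\begin{equation}\label{e:w}
\cP w:=w_{\tau\tau}-\frac{d-2}\tau w_\tau-\dv(\fa\nabla w)=\frac{V'(w)}{\tau^2}+\fb\cdot\nabla w,\qquad V(w)=\frac{|w|^{p+1}}{p+1}-\frac{\beta(\beta+1)}2w^2 .
\end{equation}
The critical points of $V$ are $0$ and $\pm\kappa$. Our multiplier is built from the function
\[
A_0(r)=\begin{cases}\displaystyle c_-\int_0^1s^{\frac{d-2}2}(1-s)^{-\frac12}(1-r^2s)^{\frac12}\,ds,&r\le1,\\[3mm]
\displaystyle c_+\int_0^1s^{-\frac12}(1-s)^{\frac d2}(r^2-s)^{-\frac d2}\,ds,&r\ge1,\end{cases}
\]
where $c_\pm>0$ are chosen so that $A_0(1)=1$. By Euler's formula, the two pieces are multiples of
\[
{}_2F_1\big(-\tfrac12,\tfrac d2;\tfrac{d+1}2;r^2\big)\qquad\text{and}\qquad r^{-d}\,{}_2F_1\big(\tfrac d2,\tfrac12;\tfrac{d+3}2;r^{-2}\big).
\]
They both solve
\begin{equation}\label{e:hyp}
(r^2-1)\Big(A_0''+\frac drA_0'\Big)=dA_0 .
\end{equation}
Put $E=-A_0'$ and $M=A_0+rE$. The integrals show that $A_0>0$ and $E\ge0$. They also give $A_0+rE=O(r^{-d})$ at infinity and $E=O(1+|\log|r-1||)$ near $r=1$. Finally, since $s(1-r^2)\le1-r^2s$,
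\begin{equation}\label{e:E}
(1-r^2)E\le rA_0\qquad\text{for }r<1 .
\end{equation}

\begin{lemma}[Adjoint equation]\label{adjoint}
Let $g=\tau^{2-d}\big((d-1)A_0-rE\big)/d$. For every $f\in C_c^\infty(\{\tau>0,\ |y|<4\rho\})$,
\[
\iint g\,\big(\cP f-d\tau^{-2}f\big)\,dy\,d\tau=0 .
\]
\end{lemma}

\begin{proof}
Define $\varphi$ by $3(d-2)\varphi=r(r^2-1)A_0'+\big((d-3)r^2-d+1\big)A_0$. It is continuous at $r=1$, and \eqref{e:hyp} gives $\varphi'=rA_0$ for $r\neq1$. So $\Psi=\tau^{4-d}\varphi(r)$ belongs to $W^{2,1}_{\rm loc}$, and the definition of $\varphi$ can be rewritten as
\[
(r^2-1)\varphi''-\frac{d-2}r\varphi'+(d-4)r\varphi'-3(d-2)\varphi=0 .
\]
This says that $\Psi_{\tau\tau}+(d-2)(\Psi/\tau)_\tau-\Delta\Psi=d\tau^{-2}\Psi$ almost everywhere, hence in distributions. The same equation then holds for $g=\Delta\Psi/d$. The term $\dv(\Omega\,\Omega\cdot\nabla f)$ does not contribute, because $g$ is radial and $\Omega\cdot y=0$.
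\end{proof}

The quadratic form produced by $A_0$ alone is
\[
Q_0(X_0,X_1)=\frac{d-1}dMX_0^2+\frac1dMX_1^2-EX_0X_1 ,
\]
where $X_0,X_1$ stand for the time and radial derivatives. It is indefinite near the cone. We correct it by a multiple of the form $\xi_1\xi_2$ produced by the dilation field, where
\[
\xi_1=X_0-rX_1,\qquad\xi_2=rX_0-X_1 .
\]

\begin{lemma}[Positivity]\label{positive}
There is a function $Z(r)$, supported in $[0,2]$ and belonging to $L^q$ for all $q<\infty$, such that $Q_0+Z\xi_1\xi_2$ is positive definite, uniformly for $r\ne1$ in bounded sets.
\end{lemma}

\begin{proof}
On the lines $\xi_1=0$ and $\xi_2=0$ we have, respectively,
\begin{align*}
d\,Q_0(r,1)&=\big(1+(d-1)r^2\big)A_0+(d-1)r(r^2-1)E,\\
d\,Q_0(1,r)&=(d-1+r^2)A_0+r(r^2-1)E .
\end{align*}
By \eqref{e:E}, both are at least $A_0$.

Near $r=1$, use the coordinates $(\xi_1,X_1)$. Then $\xi_2=r\xi_1+(r^2-1)X_1$ and
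\[
Q_0=P\xi_1^2+N\xi_1X_1+Q_0(r,1)X_1^2,\qquad P>0,\quad|N|\le C(1+E).
\]
Take $Z=\Lambda(1+E^2)$ for $|r-1|\le\varepsilon$. Choose first $\Lambda$ large, and then $\varepsilon$ so small that $|Z(r^2-1)|\le1$ there. The corrected form is then uniformly positive definite on this interval.

For $r\le2$ and $|r-1|>\varepsilon$, the pair $(\xi_1,\xi_2)$ is a system of coordinates. In it, $Q_0$ has positive diagonal coefficients. We choose the bounded function $Z$ which cancels the coefficient of $\xi_1\xi_2$.

For $r>2$, take $Z=0$. Here $E\le M/2<2\sqrt{d-1}\,M/d$, so $Q_0$ is positive definite.
\end{proof}

\begin{proposition}[Finite dissipation]\label{diss}
Let $\lambda_0=\tau_1/8$. For every $K\ge1$,
\begin{equation}\label{e:diss}
\int_0^{\lambda_0}\int_{|y|\le\min(K\tau,\rho)}|\partial w|^2\,\tau^{2-d}\,dy\,d\tau\le C_K .
\end{equation}
\end{proposition}

\begin{proof}
As in Section~\ref{s:origin}, we may assume that $t_0<T$ and that $u$ has one additional derivative. This justifies the integrations by parts below, since the first derivatives of our weights, and $g$ itself, lie in $L^q_{\rm loc}$ for all $q<\infty$. Put
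\[
B(r)=\int_r^\infty Z,\qquad A=A_0+B,\qquad\hat A=\tau^{3-d}A(r),\qquad\hat B=-\tau^{2-d}B(r)\,y .
\]
Let $\zeta$ be the product of two cutoffs. The first is a function of $\tau$, equal to $1$ on $[2\delta,\lambda_0]$ and supported in $[\delta,2\lambda_0]$. The second is a function of $y$, equal to $1$ for $|y|\le\rho$ and supported in $|y|\le2\rho$. We multiply \eqref{e:w} by $\zeta(Xw+\beta gw)$, where $Xw=-\hat Aw_\tau+\hat B\cdot\nabla w$.

\medskip\noindent\textbf{Main terms.} Write $\equiv$ for equality after integration against $\zeta$, up to terms in which a derivative falls on $\zeta$. Using $\fa y=y$, we find
\begin{align*}
Xw\,\cP w\equiv{}&\Big(\frac{\hat A_\tau+\dv\hat B}2+\frac{d-2}\tau\hat A\Big)w_\tau^2+\frac{\hat A_\tau-\dv\hat B}2|\nabla w|_\fa^2+\fa\nabla w\cdot(D\hat B)\nabla w\\
&-\Big(\nabla\hat A+\hat B_\tau+\frac{d-2}\tau\hat B\Big)\cdot\nabla w\,w_\tau-\frac12(\hat B\cdot\nabla\fa)\nabla w\cdot\nabla w,\\
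-Xw\,\frac{V'(w)}{\tau^2}\equiv{}&\Big(\frac{\dv\hat B}{\tau^2}-\partial_\tau\frac{\hat A}{\tau^2}\Big)V(w)=\frac{dg}{\tau^2}V(w).
\end{align*}
We also have $w\cP w=\cP(w^2/2)-w_\tau^2+|\nabla w|_\fa^2$. Lemma~\ref{adjoint}, applied by density to $f=\zeta w^2$, therefore gives
\[
\beta gw\Big(\cP w-\frac{V'(w)}{\tau^2}\Big)\equiv\beta g\big(|\nabla w|_\fa^2-w_\tau^2\big)+\frac{\beta g}{\tau^2}\Big(\frac d2w^2-wV'(w)\Big).
\]
The terms without derivatives cancel exactly, because $dV-\beta wV'+\frac12\beta dw^2=0$.

Let $w_t=-w_\tau$ and $w_r=\nabla w\cdot y/|y|$. Apart from the term in $\nabla\fa$, what remains is $\tau^{2-d}Q$, where
\[
Q=\Big(\frac{d-1}dM+rZ\Big)w_t^2+\frac Md|\nabla w|_\fa^2+rZw_r^2-\big(E+(1+r^2)Z\big)w_tw_r .
\]
In other words,
\[
Q=(Q_0+Z\xi_1\xi_2)(w_t,w_r)+\frac Md\big(|\nabla w|_\fa^2-w_r^2\big).
\]
By Lemma~\ref{positive}, $Q\ge0$ everywhere and $Q\ge c_K|\partial w|^2$ for $r\le K$.

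\medskip\noindent\textbf{Error terms.} These come from derivatives of $\zeta$, from $\fb$ and from $\nabla\fa$. Let $\Gamma=1+\tau^{-1}\mathbf 1_{[\delta,2\delta]\cup[\lambda_0,2\lambda_0]}(\tau)$, so that $|\partial\zeta|\le C\Gamma$ and $|\partial^2\zeta|\le C\Gamma/\tau$. Let
\[
\mathfrak e=|\partial w|^2+\tau^{-2}\big(w^2+|w|^{p+1}\big).
\]
All the error terms are bounded, on the support of $\zeta$, by a constant times
\[
\Gamma\Big[\tau^{3-d}(1+r)^{-d}\,\mathfrak e+|g|\big(|w||\partial w|+\tau^{-1}w^2\big)\Big].
\]
By Lemma~\ref{morrey} and H\"older's inequality,
\begin{equation}\label{e:box}
\int_\lambda^{2\lambda}\int_{|y-y_0|<\lambda}\mathfrak e\,dy\,d\tau\le C\lambda^{d-2}\qquad\text{for }\lambda\le\lambda_0,\ |y_0|\le2\rho .
\end{equation}
The weight $(1+r)^{-d}$ is integrable in dimension $d-1$. We have $|g|\le C\tau^{2-d}(1+r)^{-d}$ except for a logarithmic singularity at $r=1$. That singularity is handled by H\"older's inequality, since \eqref{e:box} controls $w$ in $L^{p+1}$ and $p+1>2$.

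Summing \eqref{e:box} over balls, the layer $\lambda\le\tau\le2\lambda$ thus contributes at most $C\lambda\sup\Gamma$. The sum over dyadic layers is bounded independently of $\delta$. Letting $\delta\to0$ proves \eqref{e:diss}.
\end{proof}

\section{Orbit Step: The ODE profile}\label{s:profile}

We draw two conclusions from Proposition~\ref{diss}. The first is a bound at fixed time when the solution has some time left to live. The second is the profile at a singular point.

For $K\ge8$, let $\cB_K=\{1/K<\tau<K,\ |y|<K\}$. For $\lambda\le\lambda_K:=\min(\lambda_0,\rho)/K$, let $w_\lambda(\tau,y)=w(\lambda\tau,\lambda y)$. Proposition~\ref{diss}, used with $K^2$ in place of $K$, gives
\begin{equation}\label{e:sum}
\sum_{i\ge0}\|\partial w_{\lambda_KK^{-2i}}\|^2_{L^2(\cB_K)}\le C_K,\qquad\lim_{\lambda\to0}\|\partial w_\lambda\|_{L^2(\cB_K)}=0 .
\end{equation}
After decreasing $\rho$ at the outset if needed, a ball $B(x_0,R)$ with $R\le\rho$ lies in $\{|s|\le CR,\ |y|\le2R\}$. Since $u$ does not depend on $s$, for every constant $\ell$ we have
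\begin{equation}\label{e:transfer}
\frac1\lambda\int_\lambda^{2\lambda}\big\|\big(u-\ell(t_0-t)^{-\beta}\big)(t_0-\tau)\big\|^2_{x_0,K\lambda/2}\,d\tau\le C_K\|w_\lambda-\ell\|^2_{H^1(\cB_K)} .
\end{equation}

\begin{lemma}\label{compact}
For all $K\ge8$ and $\varepsilon>0$ there is $\eta>0$ with the following property. If $\lambda\le\lambda_K$ and $\|\partial w_\lambda\|_{L^2(\cB_K)}\le\eta$, then $\|w_\lambda-\ell\|_{H^1(\cB_K)}\le\varepsilon$ for some $\ell\in\{0,\pm\kappa\}$.
\end{lemma}

\begin{proof}
Otherwise, take a sequence of counterexamples with $\eta\to0$. By \eqref{e:box}, it is bounded in $L^{p+1}(\cB_K)$. By Poincar\'e's inequality, a subsequence converges in $H^1(\cB_K)$ to a constant $\ell$. The $L^{p+1}$ bound lets us pass to the limit, in distributions, in the rescaled equation \eqref{e:w}. This gives $V'(\ell)=0$, a contradiction.
\end{proof}

\begin{proposition}[Bound at fixed time]\label{sup}
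Assume \eqref{setting}. If $t_1+\tau_1/2\le t_0\le t_1+3\tau_1/4$, then
\[
\int_{1\le|x|\le2}\big(|\partial u(t_0)|^2+u(t_0)^2\big)dx\le C .
\]
\end{proposition}

\begin{proof}
Fix $x_0$ in the annulus and use the vertex time $t_0$. For any $K$ and $\varepsilon$, the first part of \eqref{e:sum} and Lemma~\ref{compact} give a scale $\lambda\in[c(K,\varepsilon),\lambda_K]$ and $\ell\in\{0,\pm\kappa\}$ with $\|w_\lambda-\ell\|_{H^1(\cB_K)}\le\varepsilon$.

Suppose that $\ell=\pm\kappa$ and that $\varepsilon$ is small depending on $K$. Then
\[
\int_{\lambda/K}^{2\lambda/K}\int_{|y|<\lambda}|v|^{p+1}dy\,d\tau=\int_{\lambda/K}^{2\lambda/K}\int_{|y|<\lambda}\tau^{-d}|w|^{p+1}dy\,d\tau\ge cK^{d-1},
\]
with $c$ independent of $K$. But $t_0+\lambda\le t_1+\tau_1$, so Lemma~\ref{morrey} bounds the left-hand side independently of $K$. We fix $K$ so large that this is impossible. Thus $\ell=0$.

If $\varepsilon$ is small enough, \eqref{e:transfer} now provides $\tau\in[\lambda,2\lambda]$ with $\|u(t_0-\tau)\|_{x_0,4\lambda}\le\delta_0$. Lemma~\ref{small} gives $\|u(t_0)\|_{x_0,\lambda}\le C$. Since $\lambda\ge c$ uniformly in $x_0$, a finite covering concludes the proof.
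\end{proof}

\begin{proposition}[Profile]\label{prof}
If $T<\infty$, then \eqref{profile} holds at every singular point $x_0\ne0$.
\end{proposition}

\begin{proof}
Rescale so that $|x_0|=1$, and take $\tau_1=\min(\tau_*,T)$, $t_1=T-\tau_1$ and $t_0=T$. By \eqref{e:sum} and Lemma~\ref{compact}, the distance in $H^1(\cB_K)$ from $w_\lambda$ to the set $\{0,\pm\kappa\}$ tends to zero as $\lambda\to0$. The map $\lambda\mapsto w_\lambda$ is continuous. Hence $w_\lambda$ converges to a single constant $\ell$, which is the same for all $K$. If $\ell=0$, then \eqref{e:transfer} and Lemma~\ref{small} show that $x_0$ is regular. So $\ell=\pm\kappa$.

It remains to remove the time average. Let $\lambda_j\to0$ and $u_j(t,x)=\lambda_j^\beta u(T+\lambda_jt,x_0+\lambda_jx)$. By \eqref{e:transfer}, along a subsequence, the Cauchy data of $u_j$ at almost every time $t_*\in(-2,-1)$ converge in $H^1_{\rm loc}\times L^2_{\rm loc}$ to those of $u_*=\ell(-t)^{-\beta}$.

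Fix a ball, and cut off the data outside a much larger one. The truncated data of $u_*$ have a lifespan bounded below uniformly in $t_*\in[-2,-1]$. Choose $t_*$ so close to $-1$ that this lifespan exceeds $-1-t_*$. Continuous dependence and finite speed of propagation give convergence on the fixed ball at time $-1$. Since the sequence $\lambda_j$ was arbitrary, \eqref{profile} follows.
\end{proof}

\section{End of the proof}\label{s:end}

In this last section we bound the solution near the origin, one dyadic annulus at a time. By Proposition~\ref{origin}, all but a bounded number of annuli carry small data. The remaining ones are controlled by Proposition~\ref{sup}.

For $R\in2^{\mathbb Z}$, let $\cA_R=\{R\le|x|\le2R\}$ and
\[
N_R(t)^2=\int_{\cA_R}\Big(|\partial u(t)|^2+\frac{u(t)^2}{|x|^2}\Big)dx .
\]
For a finite $T'\le T$ and $R\le8T'$, let
\[
\delta_R(T')^2=\frac1R\int_{T'-R/8}^{T'-R/16}\int_{R/2<|x|<3R}\Big(|\partial u|^2+\frac{u^2}{|x|^2}\Big)dx\,dt .
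\]
Proposition~\ref{origin} with $K=48$ gives
\begin{equation}\label{e:l2}
\sum_{R\le8T'}\delta_R(T')^2\le C\mathcal I\qquad\text{uniformly in }T' .
\end{equation}
Choose a time in the interval of integration at which the inner integral is at most its average. Cover $\cA_R$ by a bounded number of balls of radius $R/16$ and apply Lemma~\ref{small}. We find $\delta_1>0$ such that
\begin{equation}\label{e:good}
\delta_R(T')\le\delta_1\quad\Longrightarrow\quad N_R(t)\le C\delta_R(T')\ \text{ for }T'-R/16\le t\le T',\ t<T .
\end{equation}
When $T'=T$, the same hypothesis implies that all points of $\cA_R$ are regular.

\begin{lemma}\label{inner}
There is a constant $C$, depending only on $G$ and $\mathcal I$, such that for all $0<t_0<T$,
\[
\sum_{R\le\min(8t_0,\,16(T-t_0))}N_R(t_0)^2\le C .
\]
\end{lemma}

\begin{proof}
Use \eqref{e:l2} and \eqref{e:good} with $T'=t_0$. The radii with $\delta_R(t_0)\le\delta_1$ contribute at most $C\mathcal I$, and there are at most $C\mathcal I/\delta_1^2$ other radii. It is therefore enough to bound each $N_R(t_0)$ separately.

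Rescale so that $R=1$, which does not change $\mathcal I$. Then $t_0\ge1/8$ and $T-t_0\ge1/16$. Let $c=\tau_*/3$. Apply Proposition~\ref{origin} with $T'=t_0$ and $K=3/c$. It gives a time $t_1\in[t_0-2c,t_0-c]$ at which \eqref{setting} holds with $M_0=C\mathcal I$. The solution exists up to time $t_0+c$. Set $\tau_1=t_0+c-t_1\in[2c,\tau_*]$. Then $(t_0-t_1)/\tau_1\in[1/2,2/3]$, and Proposition~\ref{sup} bounds $N_1(t_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $T=\infty$. Lemma~\ref{inner} bounds the energy norm of $u(t_0)$ on $\{|x|\le8t_0\}$, and Lemma~\ref{small} bounds it on $\{|x|>R_0+t_0\}$. These sets cover $\R^d$ when $t_0$ is large. So the first alternative holds.

Now let $T<\infty$. By \eqref{e:l2}, there is a dyadic $R_1\le4T$ such that $\delta_R(T)\le\delta_1$ for all $R\le R_1$. Hence every point with $0<|x|\le R_1$ is regular, and the set of nonzero singular points is compact. Let $t_0\ge T/2$. The radii $R\le\min(R_1,16(T-t_0))$ are controlled by Lemma~\ref{inner}. The radii with $16(T-t_0)<R\le R_1$ are controlled by \eqref{e:good} and \eqref{e:l2} with $T'=T$. Thus $\sum_{R\le R_1}N_R(t_0)^2$ is bounded independently of $t_0$. This proves the last assertion of the theorem.

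If there is no singular point other than the origin, we cover $\{R_1\le|x|\le R_0+T\}$ by finitely many balls on which $u$ converges. Together with Lemma~\ref{small}, this shows that $\|u(t)\|$ is bounded. The origin is singular, since the singular set is nonempty. This is the first alternative.

Otherwise, Proposition~\ref{prof} gives \eqref{profile} at every singular point $x_0\neq0$. In particular, $\int_{B(x_0,T-t)}u_t^2\ge c$ for $t$ close to $T$. The orbit of $x_0$ contains a curve, so there are at least $c/(T-t)$ disjoint images of this ball under $G$. Therefore $\|u(t)\|^2\ge c/(T-t)$. This is the second alternative, and it excludes the first.
\end{proof}

\begin{remark}
Proposition~\ref{prof} uses only the invariance of $u$ under a one-parameter group of rotations that moves $x_0$. It therefore applies, for instance, to radial solutions away from the origin. By contrast, Proposition~\ref{origin} fails for a radial solution with ODE blow-up at the origin. Classifying Type I blow-up at a fixed point of the symmetry, without the angular gap, remains open.
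\end{remark}

\appendix
\section{Self-similar solutions inside the light cone}\label{s:app}

This appendix is not used in the proof of Theorem~\ref{main}. It shows that equivariant self-similar solutions cannot be ruled out by an argument confined to the backward light cone.

\begin{proposition}
Let $(G,\chi)$ be admissible. There is a nonzero equivariant Lipschitz function $\Phi$ on the closed unit ball such that $u=\tau^{-\beta}\Phi(x/\tau)$, $\tau=-t$, solves \eqref{NLW} in $\{|x|<\tau\}$.
\end{proposition}

\begin{proof}
Let $S_+=S^d\cap\{y_{d+1}>0\}$ and $\mathcal L=-\Delta_{S^d}+d(d-2)/4$. Write $\varrho=(\tau^2-|x|^2)^{1/2}$. In the cone, the Minkowski metric is $-d\varrho^2+\varrho^2g_H$, where $g_H$ is the hyperbolic metric. For $u=\varrho^{-\beta}W$ with $W$ independent of $\varrho$, equation \eqref{NLW} reads
\[
-\Delta_HW-\tfrac{d(d-2)}4W=F(W).
\]
The map $(\tau,x)\mapsto(x/\tau,\varrho/\tau)$ identifies hyperbolic space with $(S_+,y_{d+1}^{-2}g_{S^d})$. By conformal covariance, $W=y_{d+1}^\beta f$ is a solution if and only if $\mathcal Lf=F(f)$. This corresponds to $\Phi(y)=f\big(y,(1-|y|^2)^{1/2}\big)$. If $f\in C^2(S^d)$ is even in $y_{d+1}$, then $\Phi$ is Lipschitz. By reflection and elliptic regularity, it is thus enough to find a nonzero equivariant $H^1$ solution of the Neumann problem on $S_+$.

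Let $c_+$ be the infimum of $\int_{S_+}\big(|\nabla f|^2+\frac{d(d-2)}4f^2\big)\big/\|f\|_{L^{p+1}(S_+)}^2$ over equivariant $f\ne0$. Let $c_\infty$ be the infimum of $\|\nabla U\|_{L^2}^2/\|U\|_{L^{p+1}}^2$ over equivariant $U\in\dot H^1(\R^d)\setminus\{0\}$. By Clapp \cite{Cl}, $c_\infty$ is attained for admissible pairs. Normalize a minimizer so that $-\Delta U=F(U)$. Then $c_\infty=(\int|U|^{p+1})^{2/d}$.

Rescale $U$ so that $R^{d-2}\int U(R\omega)^2d\omega$ is maximal at $R=1$. Transfer $U|_{B(0,1)}$ to a function $f$ on $S_+$ by stereographic projection. Maximality means that $\int_{\partial S_+}f\partial_\nu f=0$. So the quotient of $f$ equals $(\int_{|x|<1}|U|^{p+1})^{2/d}$, and $c_+<c_\infty$.

Now take a minimizing sequence $f_j\rightharpoonup f_\infty$ for $c_+$ with $\|f_j\|_{L^{p+1}}=1$. Away from the pole all orbits are infinite. Reducing to slices as in Section~\ref{s:slice} makes the exponent subcritical, so $f_j\to f_\infty$ in $L^{p+1}$ outside any neighbourhood of the pole. Let $m=\int|f_\infty|^{p+1}$. The Brezis--Lieb lemma gives
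\[
c_+\ge c_+m^{\frac2{p+1}}+c_\infty(1-m)^{\frac2{p+1}}.
\]
This forces $m=1$. Hence $f_\infty$ is a minimizer, and a multiple of it solves the Neumann problem.
\end{proof}

\end{document}
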